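\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\FF}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Bateman--Horn statistics with optimal error]
{Sets of integers satisfying Bateman--Horn statistics with the optimal error term}
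\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textbf{Keywords:} Bateman--Horn conjecture, probabilistic models,
sieve methods, discrepancy.}

\begin{abstract}
Banks and Ford recently constructed random sets of integers that almost
surely obey the Bateman--Horn formula, for all admissible tuples of
polynomials at once, with error $O(x\exp\{-(\log x)^{1/3}\})$. We determine
the best possible error term in such a statement. For any function $\psi$
tending to infinity, there is a random set for which the error is almost
surely $O(\psi(x))$ for every tuple, whereas a bounded error is impossible.
The exponent $1/3$ cannot be raised for the Banks--Ford sets themselves.
However, multiplying the probabilities in their first model by suitable
factors $1+o(1)$ gives square-root cancellation and a law of the iterated
logarithm. We also obtain the error $O(x^\eps)$ uniformly in a wide range of
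tuples. These results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The conjecture of Bateman and Horn \cite{BH} predicts how often several
polynomials take prime values together. Consider distinct polynomials
$f_1,\dots,f_k\in\Z[X]$, irreducible over $\Q$ and with positive leading
coefficients, and let $\nu_p$ be the number of roots of $f_1\cdots f_k$
modulo the prime $p$. One calls $\ff=(f_1,\dots,f_k)$ \emph{admissible} when
$\nu_p<p$ for all $p$. In this paper the word \emph{tuple} always refers to an
admissible $\ff$ of this kind, indexed so that $f_1(u)<\dots<f_k(u)$ for large
$u$. For $A\subseteq\N$ put
\[
N_A(\ff;x):=\big|\{n\le x:f_1(n),\dots,f_k(n)\in A\}\big|,
\]
and let
\[
M(\ff;x):=\fS(\ff)\int_2^x\frac{du}{\log f_1(u)\cdots\log f_k(u)},\qquad
\fS(\ff):=\prod_p\Big(1-\frac{\nu_p}p\Big)\Big(1-\frac1p\Big)^{-k}.
\]
Points $u$ at which some $f_j(u)<2$ are omitted from the integral.

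\begin{conjecture*}[Bateman--Horn]
If $A$ is the set of primes, then $N_A(\ff;x)\sim M(\ff;x)$ for every
tuple $\ff$.
\end{conjecture*}

The values of different tuples overlap in many ways, so it is not clear how
accurately these formulas can be satisfied by any one set $A$. The known
examples come from probabilistic models of the primes. Cram\'er's model
\cite{Cramer} misses the factor $\fS(\ff)$, and Granville \cite{Granville}
restored it by first sieving out small primes. For a model of Granville's
type, T\'afula \cite{Tafula} proved the formula for all tuples with error
$O(x/((\log x)^k\log\log x))$. The random sieve of Banks, Ford and Tao
\cite{BFT} achieves the error $O(x^{1/2+\eps})$, but only for tuples of shifts
$X+h_j$. For general tuples, the strongest result known to us is that of Banks
and Ford \cite{BF}. They define two random sets $\cM_1,\cM_2$ and show that
almost surely, for every tuple,
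\begin{equation}\label{eq:BF}
N_{\cM_r}(\ff;x)=M(\ff;x)+O\big(x\,e^{-(\log x)^{1/3}}\big)\qquad(r=1,2).
\end{equation}
They also remark that the Generalized Riemann Hypothesis would let their
method reach the exponent $1/2$ in place of $1/3$.

Our main theorem determines exactly how small the error can be made.

\begin{theorem}\label{thm:main}
$(i)$ Let $\psi(x)\to\infty$, however slowly. There is a random set
$\cA\subseteq\N$ such that almost surely, for every tuple $\ff$,
\[
N_\cA(\ff;x)=M(\ff;x)+O_\ff(\psi(x))\qquad(x\to\infty).
\]
$(ii)$ If $A\subseteq\N$ satisfies $N_A(\ff;x)\to\infty$ for every tuple, then
$N_A(\ff;x)-M(\ff;x)$ is unbounded for every tuple.
\end{theorem}

\textbf{Remark.} The implied constants in $(i)$ are not random. The
distribution of $\cA$ has no atoms, so uncountably many sets satisfy $(i)$.

\subsection{The Banks--Ford random models}
For a given sieving level $t(\cdot)$, the probabilities in Granville's
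construction are
\[
G_n:=\begin{cases}
(\Theta_{t(n)}\log n)^{-1}&\text{if all prime factors of $n$ exceed $t(n)$},\\
0&\text{otherwise},
\end{cases}
\qquad \Theta_z:=\prod_{p\le z}\Big(1-\frac1p\Big).
\]
The choice made in \cite{BF} is
\begin{equation}\label{eq:tBF}
t(x)=\exp\{(\log x\log\log x)^{2/3}\}.
\end{equation}
The set $\cM_1$ contains each $n\ge10$ independently with probability $G_n$.
To form $\cM_2$, one picks independent uniform residues $a_p\bmod p$ and keeps
those $n\ge10$ which have no prime factor $\le t(n)$ and satisfy
$n\not\equiv a_p\pmod p$ for $t(n)<p\le n^{1/e^\gamma}$.

A change of model is necessary, because the exponent in \eqref{eq:BF} is sharp
for these two sets. (In particular, the conditional exponent $1/2$ requires a
different $t$.)

\begin{theorem}\label{thm:omega}
Let $r\in\{1,2\}$. Almost surely,
\[
\limsup_{x\to\infty}
\frac{|N_{\cM_r}(X;x)-M(X;x)|}{x\exp\{-(\log x\log\log x)^{1/3}\}}=\infty.
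\]
\end{theorem}

A slight change, which keeps independence and the level \eqref{eq:tBF},
already gives square-root cancellation.

\begin{theorem}\label{thm:LIL}
There are probabilities $P_n=(1+o(1))\,\PR(n\in\cM_1)$ with the following
property. Let $\cB$ contain each $n$ independently with probability $P_n$.
Then almost surely, for every tuple $\ff$ and both choices of sign,
\[
\limsup_{x\to\infty}\ \pm\frac{N_\cB(\ff;x)-M(\ff;x)}
{\sqrt{2M(\ff;x)\log\log x}}=1.
\]
\end{theorem}

\subsection{Uniformity}
The estimate \eqref{eq:BF} concerns fixed tuples. Our method also allows the
tuple to vary with $x$. Let $\deg\ff:=\sum_j\deg f_j$, let the \emph{height}
$H(\ff)$ be the largest absolute value of a coefficient, and put
\[
\ell(\ff):=\max\{\log 3H(\ff),\ (1-\beta)^{-1}\},
\]
where $\beta$ is the largest real zero of the Dedekind zeta functions of the
root fields $\Q[X]/(f_j)$.

\begin{theorem}\label{thm:uniform}
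There is a random set $\cA$ such that almost surely, for all $d\ge1$ and
$\eps>0$,
\[
N_\cA(\ff;x)=M(\ff;x)+O_{d,\eps}(x^\eps)
\]
uniformly for $x\ge2$ and all tuples with $\deg\ff\le d$ and
$\ell(\ff)\le d\sqrt{\log x}$.
\end{theorem}

Stark \cite[Lemma 8]{Stark} showed that, for a field $K$ of degree $n>1$ and
discriminant $D_K$, any real zero $\beta\ge1-(4\,n!\log|D_K|)^{-1}$ of
$\zeta_K$ is a zero of the zeta function of a quadratic subfield. Hence, in
bounded degree, $\ell(\ff)\ll\log3H(\ff)$ when all $f_j$ have odd degree, and
Siegel's theorem gives $\ell(\ff)\ll_\eps H(\ff)^\eps$ in general. The
nonexistence of Landau--Siegel zeros, proved in the recent preprints
\cite{OpenAI,Banks}, gives $\ell(\ff)\ll\log 3H(\ff)$ in all cases. With that
result, which we use nowhere else, Theorem~\ref{thm:uniform} covers every
tuple of bounded degree and height at most $\exp\{C\sqrt{\log x}\}$, for any
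fixed $C$. By comparison, the error $O(x^{1/2+\eps})$ in \cite{BFT} is
obtained for shifts $h_j\le\exp\{\sqrt{\log x}/\log\log x\}$, although $k$ is
allowed to grow there.

\subsection{Our random sets}
Call a positive function $\lambda$ on a half-line $[x_0,\infty)$ \emph{slow}
if it is nondecreasing and unbounded, and $\lambda(x)/\log x$ is
nonincreasing. Theorems \ref{thm:main}$(i)$, \ref{thm:LIL} and
\ref{thm:uniform} all come from the following result.

\begin{theorem}\label{thm:general}
Suppose that $\lambda$ and $\log t$ are slow, that
$\log t(x)/\lambda(x)\to\infty$, and that
\[
L(x):=t(x)^{\lambda(x)/(\log\lambda(x))^{3/4}}=x^{o(1)}.
\]
Then there are probabilities $P_n=(1+o(1))G_n$, a random set $\cA$ with
$\PR(n\in\cA)=P_n$, and constants $x_1,x_2,\dots$ such that whenever
$y\ge x\ge x_d$, $\deg\ff\le d$ and $\ell(\ff)\le d\lambda(x)$, we have
\begin{align}
\sum_{x<n\le y}P_{f_1(n)}\cdots P_{f_k(n)}
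&=M(\ff;y)-M(\ff;x)+O\big(L(y)^{(d+1)^2}\big),\label{eq:P}\\
N_\cA(\ff;y)-N_\cA(\ff;x)
&=M(\ff;y)-M(\ff;x)+O\big(L(y)^{(d+1)^2}\big).\label{eq:A}
\end{align}
The implied constants are absolute, and \eqref{eq:A} holds outside a single
null event.
\end{theorem}

In a window of length $L$, the sieve gives the Bateman--Horn count with a
small relative error. We first attach to each set of values
$S=\{f_1(n),\dots,f_k(n)\}$ a factor $\alpha(S)$, close to $1$, so that this
error is removed exactly. The difficulty is that one set $S$ may serve several
tuples, such as $(X,X+2)$, $(6X+5,6X+7)$ and $(X^2+1,X^2+3)$. Tuples related
by a linear substitution are handled together, and the remaining coincidences
are rare for the tuple of lower degree. Next we realize the $\alpha(S)$ as the
joint moments of a small random perturbation of the probabilities. Finally, a
discrepancy argument is applied twice, once to fix the perturbation and once
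to round the probabilities to $0$ or $1$.

Several ingredients are borrowed. Lemma~\ref{lem:sieve} is a uniform variant
of the sieve computation in \cite[\S2]{BF}. Lemma~\ref{lem:Jarnik} uses
Jarn\'ik's argument \cite{Jarnik} for lattice points on arcs, and
Lemma~\ref{lem:adjust} uses a decomposition of Efron--Stein type \cite{ES}.
Lemma~\ref{lem:linear} is the method of Beck and Fiala \cite{BeckFiala} and of
B\'ar\'any and Grinberg \cite{BG}, randomized as in \cite{GKPS}. The problem
of realizing prescribed correlations is studied for point processes in
\cite{KLS}. Broucke and Vindas \cite{BV} use dependent sampling to control a
single counting function in the setting of Beurling primes. The proof of
Theorem~\ref{thm:omega} exploits the oscillation of Buchstab's function, an
idea that goes back to Maier \cite{Maier}.

\section{Preliminaries}

\subsection{Analytic tools}
In this subsection $d$ is fixed. Implied constants, and the constant $c>0$,
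depend only on $d$; the value of $c$ may change from line to line. For a
one-term tuple $f$, let $\rho_p(f)$ be its number of roots modulo $p$, and put
\[
\kappa_f(y):=\exp\Big\{-\sum_{p>y}\frac{\rho_p(f)-1}p\Big\}.
\]

\begin{lemma}\label{lem:tail}
Suppose that $\deg f\le d$ and $\log y\ge C\ell(f)$, where $C=C(d)$ is large.
Then $\kappa_f(y)$ depends only on $y$ and the root field $K$ of $f$, and
$\kappa_f(y)=1+O(\ell(f)/\log y)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(f)$. The leading coefficient of $f$, its discriminant and
$D_K$ all have size $e^{O(\ell)}$. For $p$ not dividing the first two of
these, $\rho_p(f)$ is the number of prime ideals of $K$ of norm $p$. This
gives the first claim, and also the second when $K=\Q$.

Let $K\ne\Q$. For $\log s\ge C\ell$, the theorem of Thorner and Zaman
\cite[Theorem 1.1]{TZ}, applied to the trivial extension of $K$, shows that
the number of prime ideals of norm at most $s$ is
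\[
\big(\Li(s)+O(\Li(s^{\beta_1}))\big)
\big(1+O(e^{-c(\log s)/\ell}+e^{-c\sqrt{\log s}})\big).
\]
The term with $\beta_1$ is present only if $\zeta_K$ has an exceptional zero
$\beta_1$, and then $s^{\beta_1-1}\le e^{-(\log s)/\ell}$. Hence
$\sum_{p\le s}(\rho_p(f)-1)\ll\ell s/(\log s)^2$, and partial summation
finishes the proof.
\end{proof}

\begin{lemma}\label{lem:FL}
Let $z\ge2$. For each prime $p\le z$, remove $n_p\le\min(p-1,d)$ residue
classes modulo $p$ from an interval $I$ of length $|I|=z^{2u}$, where $u\ge1$.
The number of integers that remain is
\[
\big\{1+O(u^{-u/2}+|I|^{-1/4})\big\}\,|I|\prod_{p\le z}\Big(1-\frac{n_p}p\Big).
\]
\end{lemma}

\begin{proof}
This is the fundamental lemma \cite[Theorem 18.11]{Kou} at level $|I|^{1/2}$.
The remainder for a squarefree modulus $q$ is $O(q^{1/3})$, so the remainders
total $O(|I|^{2/3})$, while the product is $\gg(\log z)^{-d}$.
\end{proof}

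The following facts will be used frequently. Let $m$ be large, and let $\ff$
have degree at most $d$ and height at most $m^{1/(20d)}$. If $u\ge0$ and some
$f_j(u)\ge m$, then $u\ge m^{1/(2d)}$. For all $u\ge m^{1/(2d)}$ the leading
terms dominate, and so
\begin{equation}\label{eq:large}
\frac u2\le f_1(u)<\dots<f_k(u)\le u^{d+1},\qquad
f_j'(u)\asymp\frac{f_j(u)}u,\qquad f_j''(u)\ll\frac{f_j(u)}{u^2}.
\end{equation}

Call two tuples \emph{equivalent} if $\bg(X)=\ff(aX+b)$ for some $a,b\in\Q$
with $a>0$. Equivalent tuples have the same degrees and the same root fields.

\begin{lemma}\label{lem:Jarnik}
Let $m$ be large and $H=m^{1/(20d)}$. Let $\ff,\bg$ be inequivalent $k$-term
tuples of degree at most $d$ and height at most $H$, with
$\deg g_1\ge\deg f_1$. Let $I\subset(0,\infty)$ be an interval of length at
most $H$ on which $f_1\ge m$. Then at most $d$ rationals $u\in I$ satisfy
$\ff(u)=\bg(v)\in\Z^k$ for some positive rational $v$.
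\end{lemma}

\begin{proof}
For $u\in I$ let $v(u)$ be the positive solution of $g_1(v)=f_1(u)$. Then
$u,v\ge H^{10}$, and $v\ll Hu$ by the hypothesis on the degrees. From
\eqref{eq:large},
\[
v'=\frac{f_1'(u)}{g_1'(v)}\asymp\frac vu,\qquad
v''=\frac{f_1''(u)-g_1''(v)(v')^2}{g_1'(v)}\ll\frac v{u^2}\ll H^{-9}.
\]
Any three points on the graph of $v$ therefore span a triangle of area
$O(H^{-6})$. For the solutions being counted, the denominators of $u$ and $v$
divide the leading coefficients of $f_1$ and $g_1$, respectively. Three of
them thus span an area that is either $0$ or at least $1/(2H^2)$. It follows
that all solutions lie on one line $v=au+b$ with $a,b\in\Q$ and $a>0$. If
there were more than $d$ of them, we would have $f_j(X)=g_j(aX+b)$ for
every $j$.
\end{proof}

For a measure $\sigma$ on $\widehat\Z=\prod_p\Z_p$, write $\sigma(a,q)$ for
the measure of the class $a\bmod q$. A function on a finite subset of $\Z$ is
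regarded as such a measure.

\begin{lemma}\label{lem:adjust}
Let $\sigma$ be a positive multiple of a product probability measure on
$\prod_p\Z_p$, let $\tau$ be a finite signed measure, and let $b\ge0$ be a
function on a finite set $E\subset\Z$. Suppose that $Q\ge1$,
$0<\delta\le1/(2Q^2)$, and for all $a$,
\[
|b(a,q)-\sigma(a,q)|\le\delta\sigma(a,q)\quad(q\le Q^2),\qquad
|\tau(a,q)|\le\delta\sigma(a,q)\quad(q\le Q).
\]
Then there is $\phi:E\to\R$ with $|\phi|\le2Q^2\delta$ such that
$(\phi b)(a,q)=\tau(a,q)$ for all $a$ and all $q\le Q$.
\end{lemma}

\begin{proof}
Suppose more generally that $|\tau(a,q)|\le\eta\sigma(a,q)$ for $q\le Q$. For
$r\le Q$ let $\phi_r(a):=\tau(a,r)/\sigma(a,r)$, with $0/0=0$, and put
\[
\phi^*:=\sum_{q\le Q}\sum_{r\mid q}\mu(q/r)\phi_r .
\]
There are at most $Q^2$ terms, each bounded by $\eta$. Let $s\le Q$. If
$a'\equiv a\pmod{(r,s)}$, the product structure of $\sigma$ gives
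\[
\sigma\big((a'\bmod r)\cap(a\bmod s)\big)\,\sigma(a,(r,s))
=\sigma(a',r)\,\sigma(a,s).
\]
Multiplying by $\phi_r(a')$ and summing over these classes $a'\bmod r$, we get
$(\phi_r\sigma)(a,s)=\phi_{(r,s)}(a)\sigma(a,s)$. The sum
$\sum_{r\mid q}\mu(q/r)\phi_{(r,s)}$ vanishes unless $q\mid s$, and its total
over $q\mid s$ is $\phi_s$. Hence $(\phi^*\sigma)(a,s)=\tau(a,s)$.

Since $[r,s]\le Q^2$, replacing $\sigma$ by $b$ changes each term by at most
$\eta\delta\sigma(a,s)$. Thus $\tau-\phi^*b$ satisfies our assumption with
$\eta/2$ in place of $\eta$. We iterate, starting from $\eta=\delta$, and add
up the functions $\phi^*$ obtained.
\end{proof}

\subsection{Rounding}
Let $(\Omega_m,\pi_m)$, $m\ge1$, be finite probability spaces, and write
$\pi_m(h)$ for the mean of a function $h$ on $\Omega_m$. The index $i$ below
runs over a countable set.

\begin{lemma}\label{lem:linear}
Let $h_{i,m}:\Omega_m\to[0,1]$. Suppose that for each $z\in\N$ there are at
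most $R(z)<\infty$ indices $i$ with $h_{i,m}\not\equiv0$ for some $m\le z$.
Then there is a random sequence $(U_m^*)$, with $U_m^*$ distributed according
to $\pi_m$, such that almost surely
\[
\Big|\sum_{m\le z}\big(h_{i,m}(U_m^*)-\pi_m(h_{i,m})\big)\Big|\le R(z)
\qquad\text{for all $i$ and $z$.}
\]
\end{lemma}

\begin{proof}
For $z=1,2,\dots$ we construct random probability measures
$\pi_1^z,\dots,\pi_z^z$, all but at most $R(z)$ of them point masses, such
that
\begin{equation}\label{eq:conserve}
\sum_{m\le z}\pi_m^z(h_{i,m})=\sum_{m\le z}\pi_m(h_{i,m})\qquad\text{for all }i.
\end{equation}
Start from $\pi_1^{z-1},\dots,\pi_{z-1}^{z-1},\pi_z$, which satisfy
\eqref{eq:conserve}. Suppose that more than $R(z)$ of the current measures are
not point masses. The perturbations that stay within the current supports and
preserve each total mass then form a space of dimension greater than $R(z)$.
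Some nonzero perturbation therefore preserves \eqref{eq:conserve}. Move along
it, forwards or backwards, until a positive probability first vanishes,
choosing the direction at random so that the mean displacement is zero. Each
move shrinks a support, so finitely many moves complete stage $z$.

For fixed $m$, the sequence $(\pi_m^z)_{z\ge m}$ is a bounded martingale. It
converges almost surely to a random measure with mean $\pi_m$, and we draw
$U_m^*$ from this limit. A point mass is never altered. Hence
$h_{i,m}(U_m^*)=\pi_m^z(h_{i,m})$ for all but at most $R(z)$ values of
$m\le z$, and the lemma follows from \eqref{eq:conserve}.
\end{proof}

\begin{lemma}\label{lem:round}
Let $U=(U_m)$ have independent coordinates with laws $\pi_m$. For each $i$,
let $\Gamma_i$ be a set of strictly increasing maps from subsets of $\N$ to
$\N$. Let $Y_{i,n}$, $n\ge1$, be $[0,1]$-valued functions of $U$, where
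$Y_{i,n}$ depends only on the coordinates in the set
\[
V_{i,n}:=\{\varphi(n):\varphi\in\Gamma_i\text{ is defined at }n\},
\]
which is assumed finite. Suppose that the number $R(z)$ of pairs
$(i,\varphi)$, $\varphi\in\Gamma_i$, for which $\varphi$ takes a value $\le z$
is finite for every $z$. Then there is a random sequence $U^*$, with $U_m^*$
distributed according to $\pi_m$, such that almost surely
\[
\Big|\sum_{n\le y}\big(Y_{i,n}(U^*)-\E\,Y_{i,n}(U)\big)\Big|\le2R(z)^4
\]
for all $i,y,z$ with $\bigcup_{n\le y}V_{i,n}\subseteq[1,z]$.
\end{lemma}

\begin{proof}
Join two integers if they lie in a common $V_{i,n}$. Since $m$ and $\varphi$
determine at most one $n$ with $\varphi(n)=m$, the integer $m$ has at most
$R(m)^2$ smaller neighbors. Color $\N$ greedily with the colors $1,2,\dots$.
Then $m$ receives a color at most $R(m)^2+1$, and no $V_{i,n}$ contains two
integers of the same color.

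We choose $U^*$ one color at a time. Let $Y^{(s)}_{i,n}$ be the result of
substituting $U^*_m$ for the coordinates of color at most $s$ and averaging
over the others with respect to $\prod\pi_m$. Suppose that the colors below
$s$ have been treated. If $V_{i,n}$ has no element of color $s$, then
$Y^{(s)}_{i,n}=Y^{(s-1)}_{i,n}$. Otherwise it has exactly one, say $m$, and
\[
Y^{(s)}_{i,n}-Y^{(s-1)}_{i,n}=h(U_m^*)-\pi_m(h)
\]
for a function $h:\Omega_m\to[0,1]$ determined by finitely many earlier
choices. In this case select one $\varphi\in\Gamma_i$ with $\varphi(n)=m$ and
put $h_{(i,\varphi),m}:=h$. Let all other $h_{(i,\varphi),m}$ be zero.
Conditionally on the earlier choices, take the $U_m^*$ of color $s$ from
Lemma~\ref{lem:linear}, with the pairs $(i,\varphi)$ as indices.

The maps $\varphi$ are increasing, so
$\sum_{n\le y}(Y^{(s)}_{i,n}-Y^{(s-1)}_{i,n})$ splits into at most $R(z)$ sums
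of the type in Lemma~\ref{lem:linear}, each of absolute value at most $R(z)$.
Only the colors $s\le R(z)^2+1$ contribute, and summing over them gives the
result.
\end{proof}

\subsection{Setup and notation}\label{sec:setup}
Fix $\lambda$ and $t$ as in Theorem~\ref{thm:general}, and put
\[
\Delta:=\min\{\log t,\ \lambda(\log\lambda)^{1/4}\}.
\]
When we work \emph{at scale $m$}, the functions $\lambda,t,L,\Delta$ are
evaluated at $m$ unless another argument is shown. They are eventually
nondecreasing, and $\lambda,\log t,\log L,\Delta$ change by bounded factors
when $\log m$ does. Since $\Delta/\lambda\to\infty$, a factor $e^{O(\lambda)}$
can always be absorbed into $e^{-c\Delta}$. Note also that
$e^\Delta\le t\le L=m^{o(1)}$.

For a tuple $\ff$ and a large rational $u$, put
\[
b_\ff(u):=\prod_{j=1}^k\kappa_{f_j}\big(t(f_j(u))\big)\,G_{f_j(u)}
\]
if $\ff(u)\in\Z^k$, and $b_\ff(u):=0$ otherwise.

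\begin{lemma}\label{lem:sieve}
Fix $d$, let $m$ be large, and suppose that $\deg\ff\le d$ and
$\ell(\ff)\le d\lambda$. Then $\fS(\ff)\ll(\log t)^k$. If
$I\subset(0,\infty)$ is an interval with $L^{1/2}\le|I|\le L$ on which
$m\le f_1\le2m$, then
\[
\sum_{n\in I}b_\ff(n)=\big\{1+O(e^{-c\Delta})\big\}\,\fS(\ff)
\int_I\frac{du}{\log f_1(u)\cdots\log f_k(u)},
\]
and each summand is $O(L^{-1/3})$ times the right side.
\end{lemma}

\begin{proof}
The resultants of distinct $f_i,f_j$ are nonzero and of size $e^{O(\lambda)}$.
Thus the $f_j$ have disjoint sets of roots modulo any prime $p>t$, and for
$s\ge t$,
\begin{equation}\label{eq:SS}
\fS(\ff)=\{1+O(1/s)\}\,\Theta_s^{-k}\prod_{p\le s}\Big(1-\frac{\nu_p}p\Big)
\prod_{j=1}^k\kappa_{f_j}(s).
\end{equation}
With Lemma~\ref{lem:tail}, this gives the bound for $\fS(\ff)$.

Let $v$ be the left endpoint of $I$ and $t_j:=t(f_j(v))$. By \eqref{eq:large}
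and the slowness of $\log t$, both $f_j(u)$ and $t(f_j(u))$ vary on $I$ by a
factor $1+O(m^{-1/(3d)})$. As $t_j=m^{o(1)}$, we have
$t_j\le t(f_j(u))\le t_j+1$ on $I$. Every nonzero summand therefore equals
\begin{equation}\label{eq:term}
\{1+O(1/t)\}\prod_{j=1}^k\frac{\kappa_{f_j}(t_j)}{\Theta_{t_j}\log f_j(v)}.
\end{equation}

Now count the $n\in I$ such that each $f_j(n)$ has no prime factor $\le s_j$,
where either $s_j=t_j$ for all $j$, or $s_j=t_j+1$ for all $j$. The number of
nonzero summands lies between these two counts. In Lemma~\ref{lem:FL} we have
$u\gg\lambda/(\log\lambda)^{3/4}$, so $u\log u\gg\Delta$. Each count is thus
$\{1+O(e^{-c\Delta})\}|I|V$, where by \eqref{eq:SS},
\[
V=\prod_{p\le s_1}\Big(1-\frac{\nu_p}p\Big)
\prod_{s_1<p\le s_k}\Big(1-\frac1p\sum_{j:\,s_j\ge p}\rho_p(f_j)\Big)
=\{1+O(1/t)\}\,\fS(\ff)\prod_{j=1}^k\frac{\Theta_{t_j}}{\kappa_{f_j}(t_j)}.
\]
Multiplying by \eqref{eq:term} gives the asymptotic formula. The last claim
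holds because the nonzero summands are of equal order and number
$\gg|I|(\log t)^{-d}\gg L^{1/3}$.
\end{proof}

To treat all degrees at once, we fix rapidly increasing integers
$m_1<m_2<\cdots$. Let $D(m):=d$ for $m_d\le m<m_{d+1}$, and $D(m):=0$ for
$m<m_1$. We require $m_{d+1}>m_d^{\log m_d}$, so that
$D(m^{\log m})\le D(m)+1$. Put
\[
\cF(m):=\{\ff:\deg\ff\le D(m),\ \ell(\ff)\le D(m)\lambda(m)\},
\]
which is taken to be empty for $m<m_1$. These families increase with $m$, and
every tuple eventually belongs to them.

Until the proof of Theorem~\ref{thm:general} is complete, constants in
estimates at scale $m$ may depend on $D=D(m)$, but not otherwise on the
sequence $(m_d)$. For each value $d$ of $D$, our arguments make finitely many
demands that $m$ be large in terms of $d$ and the functions $\lambda,t$. We
choose $m_d$ to meet them. In particular, each quantity below that tends to
zero as $m\to\infty$ with $D$ fixed may be assumed to have absolute value at
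most $1/(10D)$.

A \emph{configuration} is a set of integers $S=\{f_1(u),\dots,f_k(u)\}$, where
$u$ is a positive rational and $\ff\in\cF(f_1(u))$. We write $S=\ff(u)$ and
say that $\ff$ \emph{generates} $S$. The definitions and \eqref{eq:large} give
the following.
\begin{itemize}
\item We have $\min S=f_1(u)$ and $\max S\le(\min S)^{O(1)}$.
\item Every nonempty subset of a configuration is a configuration, and so is
$\{m\}$ for each integer $m\ge m_1$.
\item We have $|\cF(m)|\le e^{O(\lambda)}$, and $m$ lies in at most
$D|\cF(m)|$ configurations.
\end{itemize}

Fix a total order on the equivalence classes of tuples such that a class with
larger $\deg f_1$ is always greater. The \emph{owner} of a configuration is
the greatest of the finitely many classes containing a tuple that generates
it. For $m\ge m_1$, take $f\in\cF(m)$ in the owner of $\{m\}$ and define
\[
w_m:=\kappa_f(t(m))\,G_m,\qquad w(S):=\prod_{m\in S}w_m .
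\]
By Lemma~\ref{lem:tail}, $w_m$ does not depend on the choice of $f$. Since
$G_m\ll\log t/\log m$, the same lemma gives
\begin{equation}\label{eq:w}
w_m=\{1+O(\lambda/\log t)\}\,G_m\le\tfrac12 .
\end{equation}

\section{The probabilities $P_n$}

The main step is to correct the weights $w(S)$ of all configurations
simultaneously.

\begin{lemma}[Correction factors]\label{lem:alpha}
There are numbers $\alpha(S)\in[0,2]$, one for each configuration, with
$\alpha(S)=1+O(e^{-c\Delta})$ at scale $\min S$ and with the following
property. If $y\ge x>0$ and $\bg\in\cF(g_1(x))$, then
\begin{equation}\label{eq:alpha}
\sum_{x<n\le y}\alpha(\bg(n))\,w(\bg(n))
=M(\bg;y)-M(\bg;x)+O\big(L(g_1(y))\big),
\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}
\emph{Step 1: parametrizing a class.}
In a given equivalence class choose $\ff$ of least height. Then $\ff\in\cF(m)$
whenever any member of the class lies in $\cF(m)$. Let $q_0$ be the leading
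coefficient of $f_1$, and put $\FF(X):=\ff(X/q_0)$. If $r\in\Q$ and
$F_1(r)\in\Z$, then $r\in\Z$. Every member $\bg$ of the class therefore has
the form
\begin{equation}\label{eq:member}
\bg(X)=\FF(qX+a),\qquad q\in\N,\quad a\in\Z,\quad q\le H(\bg)^2,
\end{equation}
where the bound on $q$ comes from comparing leading coefficients.

Let $\sigma_p$ be $(1-1/p)^{-k}$ times the restriction of Haar measure on
$\Z_p$ to the set where all $F_j$ take values in $\Z_p^\times$. Its mass is
positive, and for $p\nmid q_0$ it equals the factor at $p$ in $\fS(\ff)$. Thus
$\sigma:=\prod_p\sigma_p$ is a positive multiple of a product probability
measure. For $\bg$ as in \eqref{eq:member}, a change of variable in each
$\Z_p$ gives
\begin{equation}\label{eq:sigma}
\sigma(a,q)=\fS(\bg)/q.
\end{equation}

Let $r_0$ be the least positive integer with $\ff\in\cF(F_1(r_0))$. The sets
$\FF(r)$ with $r\ge r_0$ and $\FF(r)\in\Z^k$ are distinct. They are exactly
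the configurations generated by members of the class, and each is owned by
this class or a greater one. Put $r_{i+1}:=r_i+\lfloor L(F_1(r_i))\rfloor$ and
call $I=[r_i,r_{i+1})$ a \emph{window}. In this window we work at scale
$m=F_1(r_i)$, so that $m\le F_1\le2m$ on $I$, and we set
\[
Q:=e^{2D\lambda},\qquad J:=\int_I\frac{dr}{\log F_1(r)\cdots\log F_k(r)}.
\]
We shall arrange that, for every window of every class,
\begin{equation}\label{eq:exact}
\sum_{\substack{r\in I,\ \FF(r)\in\Z^k\\ r\equiv a\ (\mathrm{mod}\ q)}}
\alpha(\FF(r))\,w(\FF(r))=J\sigma(a,q)\qquad(a\in\Z,\ q\le Q).
\end{equation}

\emph{Step 2: an approximate identity.}
Let $b(r):=b_\ff(r/q_0)$ for integers $r\in I$. We claim that for $q\le Q^2$,
\begin{equation}\label{eq:approx}
b(a,q)=\{1+O(e^{-c\Delta})\}\,J\sigma(a,q),\qquad
b(r)\ll L^{-1/3}J\sigma(r,q).
\end{equation}
It is enough to prove this for classes $a'\bmod q'$, where $q'=qq_0^D$ and
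$0\le a'<q'$. Put $\bh(X):=\FF(q'X+a')$. Its coefficients have size at most
$e^{O(\lambda)}$, and all except perhaps the constant terms are integers.

If a constant term is not an integer, then both $b$ and $\sigma$ vanish on the
class. If $\bh$ is integral but not admissible, then some prime
$p\le e^{O(\lambda)}<t$ divides all values of $h_1\cdots h_k$, and again both
vanish. In the remaining case $\bh$ is a tuple equivalent to $\ff$ with
$\ell(\bh)\ll\lambda$, and $b(q'n+a')=b_\bh(n)$ by Lemma~\ref{lem:tail}. The
claim then follows from \eqref{eq:sigma} and Lemma~\ref{lem:sieve}, applied to
$\bh$ on the interval $(I-a')/q'$.

\emph{Step 3: coincidences.}
Call $r\in I$ with $\FF(r)\in\Z^k$ \emph{ordinary} if the class of $\ff$ owns
$\FF(r)$ and, for each $j$, the class of $f_j$ owns $\{F_j(r)\}$. Call it
\emph{exceptional} otherwise. By Lemma~\ref{lem:tail}, $w(\FF(r))=b(r)$ for
ordinary $r$, and $w(\FF(r))\ll b(r)$ for exceptional $r$.

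If $r$ is exceptional, then either $\FF(r)$ is generated by a tuple in a class
greater than that of $\ff$, or some $\{F_j(r)\}$ is generated by a polynomial
in a class greater than that of $f_j$. The competing tuple lies in
$\cF(m^{O(1)})$, so there are at most $e^{O(\lambda)}$ possibilities for it.
By Lemma~\ref{lem:Jarnik}, each accounts for $O(1)$ values of $r$. Hence $I$
contains at most $e^{O(\lambda)}$ exceptional points. By \eqref{eq:approx},
those in a class $a\bmod q$ with $q\le Q^2$ have total $b$-weight
$O(e^{-c\Delta}J\sigma(a,q))$.

\emph{Step 4: solving \eqref{eq:exact}.}
Take any finite set of classes, and put $\alpha=1$ on the configurations owned
by all other classes. We treat the chosen classes in decreasing order. When a
class is reached, $\alpha\in[0,2]$ is already defined on everything owned by a
greater class. In each window, put $\alpha(\FF(r))=1$ at any exceptional point
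where it is still undefined.

Let $b_0$ be the restriction of $b$ to the ordinary points, and let $b_1$ be
the function $\alpha(\FF(r))w(\FF(r))$ on the exceptional points. By Steps 2
and 3, Lemma~\ref{lem:adjust} applies to the measure $J\sigma$, the function
$b_0$ and $\tau=J\sigma-b_0-b_1$, with $\delta\ll e^{-c\Delta}$. It provides a
function $\phi\ll Q^2\delta\ll e^{-c\Delta}$. Setting
$\alpha(\FF(r)):=1+\phi(r)$ at the ordinary points gives \eqref{eq:exact}.
Smaller classes do not alter any term of this identity.

The bounds obtained for $\alpha$ do not depend on the finite set of classes.
Let that set increase to include every class, and pass to a subsequence along
which each $\alpha(S)$ converges. Every identity \eqref{eq:exact} involves
only finitely many $\alpha(S)$, so all of them hold in the limit.

\emph{Step 5: summing over windows.}
Let $\bg\in\cF(g_1(x))$ be written as in \eqref{eq:member}. We have $qx+a>0$,
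because $F_1\ge g_1(x)>F_1(0)$ on $[qx+a,\infty)$. It follows that
$qx+a>r_0-1$. Apart from at most two pieces of length at most $L(g_1(y))$, the
interval $(qx+a,qy+a]$ is a union of windows. Each of these has scale
$m\ge g_1(x)$, so $q\le Q$. By \eqref{eq:exact} and \eqref{eq:sigma}, each
contributes equally to the sum in \eqref{eq:alpha} and to
$M(\bg;y)-M(\bg;x)$. On the two remaining pieces the summands are at most $1$,
and so is $\fS(\bg)/\prod_j\log g_j(u)$, by Lemma~\ref{lem:sieve}. This proves
\eqref{eq:alpha}.
\end{proof}

The factor $\alpha(S)$ need not be a product over the elements of $S$. It is,
however, an average of such products.

\begin{lemma}[Random weights]\label{lem:W}
There are random variables $W_m\in[0,1]$, $m\ge m_1$, such that
$W_m=\{1+O(e^{-c\Delta})\}w_m$ for every outcome and
\[
\E\prod_{m\in S}W_m=\alpha(S)\,w(S)\qquad\text{for every configuration }S.
\]
Moreover, there are independent finite-valued variables $U_1,U_2,\dots$ such
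that $W_m$ is a function of the $U_{\max T}$, where $T$ runs over the
configurations containing $m$.
\end{lemma}

\begin{proof}
Define cumulants $\theta(S)$ recursively by
\begin{equation}\label{eq:cumulant}
\alpha(S)=\sum_{\Pi}\prod_{T\in\Pi}\theta(T),
\end{equation}
where $\Pi$ runs over the partitions of $S$. Then
$\theta(\{m\})=\alpha(\{m\})$. For $|S|\ge2$, both $\alpha(S)$ and the term
from the partition into singletons are $1+O(e^{-c\Delta})$. Induction on $|S|$
therefore gives $\theta(S)\ll e^{-c\Delta}$, at the scale of any element
of $S$.

For each configuration $T$ with $|T|\ge2$, independently, choose signs
$(\eps_{T,m})_{m\in T}$ uniformly subject to their product being the sign of
$\theta(T)$ (taken as $+1$ if $\theta(T)=0$). The product of these signs over
a nonempty proper subset of $T$ has mean zero. Let $U_m$ record the signs of
all $T$ with $\max T=m$, and put
\[
W_m:=w_m\Big(\theta(\{m\})
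+\sum_{T\ni m,\ |T|\ge2}|\theta(T)|^{1/|T|}\,\eps_{T,m}\Big).
\]
The sum has at most $e^{O(\lambda)}$ terms, each $O(e^{-c\Delta})$. With
\eqref{eq:w}, this gives the bounds on $W_m$.

On expanding $\prod_{m\in S}W_m$, each $m\in S$ selects a configuration
$T\ni m$, possibly $\{m\}$. The resulting term has mean zero unless every
selected $T$ is selected by all of its elements, that is, unless the selected
sets form a partition $\Pi$ of $S$. In that case the term equals
$w(S)\prod_{T\in\Pi}\theta(T)$. The formula for the mean now follows from
\eqref{eq:cumulant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}: the estimate \eqref{eq:P}]
We apply Lemma~\ref{lem:round} to the variables $U_m$, with the tuples as
indices. Put $Y_{\ff,n}:=\prod_jW_{f_j(n)}$ if $\ff\in\cF(f_1(n))$, and
$Y_{\ff,n}:=0$ otherwise. For each tuple $\bg$ and each pair $i,j$, let
$\Gamma_\ff$ contain the map
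\[
n\longmapsto\max\bg(v),\qquad\text{where } v>0,\quad g_i(v)=f_j(n).
\]
It is defined at those $n$ for which $\ff\in\cF(f_1(n))$, $v$ is rational,
$\bg(v)$ is integral and $\bg\in\cF(g_1(v))$. These maps are strictly
increasing, and by Lemma~\ref{lem:W} they list every coordinate on which
$Y_{\ff,n}$ depends. If such a map takes a value $\le z$, then
$\ff,\bg\in\cF(z)$. Hence $R(z)\le(D(z)|\cF(z)|)^2$.

Fix an outcome $U^*$ for which the conclusion of Lemma~\ref{lem:round} holds.
Define $P_m:=W_m(U^*)$ for $m\ge m_1$, and $P_m:=0$ for $m<m_1$. By
\eqref{eq:w} and Lemma~\ref{lem:W}, $|P_m-G_m|\le G_m/D(m)$ for $m\ge m_1$, so
$P_m=(1+o(1))G_m$.

Suppose that $\ff\in\cF(f_1(x))$ and $y\ge x>0$, and work at scale $m=f_k(y)$.
We may take $z=m^{O(1)}$ in Lemma~\ref{lem:round}, and then
$2R(z)^4\le e^{O(\lambda)}\le L$. Together with Lemmas \ref{lem:alpha} and
\ref{lem:W}, this yields
\begin{equation}\label{eq:P2}
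\sum_{x<n\le y}\prod_{j=1}^kP_{f_j(n)}=M(\ff;y)-M(\ff;x)+O\big(L(f_k(y))\big)
\end{equation}
with an absolute constant.

Finally, let $\deg\ff\le d$ and $\ell(\ff)\le d\lambda(x)$, with $x$ large in
terms of $d$. Then $f_1(x)\ge x/2$, $\lambda(x)\le2\lambda(x/2)$ and
$D(x/2)\ge2d$, so $\ff\in\cF(f_1(x))$. Also $f_k(y)\le y^{d+1}$, and slowness
gives $L(y^{d+1})\le L(y)^{(d+1)^2}$. Thus \eqref{eq:P2} implies \eqref{eq:P}.
\end{proof}

\section{The random set $\cA$}

\begin{proof}[Proof of Theorem~\ref{thm:general}: the estimate \eqref{eq:A}]
Apply Lemma~\ref{lem:round} once more, now to independent $U_m\in\{0,1\}$ with
means $P_m$. Put $Y_{\ff,n}:=\prod_jU_{f_j(n)}$ if $\ff\in\cF(f_1(n))$, and
$Y_{\ff,n}:=0$ otherwise. Let $\Gamma_\ff$ consist of $f_1,\dots,f_k$,
restricted to the $n$ with $\ff\in\cF(f_1(n))$. Then $R(z)\le D(z)|\cF(z)|$,
so $2R(z)^4\le L(z)$ for $z\ge m_1$. Define
\[
\cA:=\{m:U_m^*=1\}.
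\]
We have $\PR(m\in\cA)=P_m$. Taking $z=f_k(y)$, we see that almost surely
$N_\cA(\ff;y)-N_\cA(\ff;x)$ differs from the left side of \eqref{eq:P2} by at
most $2L(f_k(y))$, for all $\ff,x,y$ considered there. This gives
\eqref{eq:A}.
\end{proof}

The set $\cA$ is almost surely infinite, and for any infinite set $A$ we have
$\PR(\cA=A)\le\inf_{n\in A}P_n=0$. Its distribution therefore has no atoms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(i)$ Choose $0=s_0<s_1<\cdots$, with nondecreasing gaps of length at least
$1$, such that $\log\psi(e^s)\ge i+1$ whenever $s\ge s_i$ and $i\ge1$. Let
$\chi$ be the piecewise linear function with $\chi(s_i)=i$. It is concave and
unbounded, $\chi(s)\le s$, and $\chi(\log x)\le\log\psi(x)$ for large $x$. The
functions
\[
\lambda(x):=\chi(\log x)^{1/4},\qquad \log t(x):=\lambda(x)^2
\]
are slow, and $\log L\le\lambda^3\le(\log x)^{3/4}$ for large $x$. Hence
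Theorem~\ref{thm:general} applies. Given $\ff$, take $d=\deg\ff$ and fix
$x\ge x_d$ with $\ell(\ff)\le\lambda(x)$. For all large $y$ we have
$L(y)^{(d+1)^2}\le e^{\lambda(y)^4}\le\psi(y)$, and $(i)$ follows from
\eqref{eq:A}.

$(ii)$ Fix $\ff$ and $J\in\N$. Let $h$ be a large multiple of all primes
$p\le J\deg\ff$. The polynomials $f_j(X+ih)$, with $1\le j\le k$ and
$0\le i<J$, are irreducible, and they are distinct when $h$ is large enough.
Their product has $\nu_p<p$ roots modulo each $p\le J\deg\ff$, and at most
$J\deg\ff$ roots modulo each larger prime. They therefore form a tuple.

By hypothesis, there are infinitely many $n$ at which all of them take values
in $A$. For these $n$, the function $N_A(\ff;\cdot)$ increases by at least $J$
between $n-1$ and $n+Jh$, while $M(\ff;\cdot)$ increases by $o(1)$. Hence
$\limsup|N_A(\ff;x)-M(\ff;x)|\ge J/2$, and $J$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
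Take $\lambda(x)=(\log x)^{1/2}$ and $\log t(x)=(\log x\log\log x)^{1/2}$, so
that $\log L(x)\asymp(\log x)(\log\log x)^{-1/4}$. Let $0<\eps<1$ and fix an
integer $d'\ge d(2/\eps)^{1/2}$. The tuples in question satisfy
$\ell(\ff)\le d'\lambda(x^{\eps/2})$. For large $x$, we may thus apply
\eqref{eq:A} to the interval $(x^{\eps/2},x]$, with error $O(x^\eps)$. Since
$\fS(\ff)\ll_d(\log x)^d$ by Lemma~\ref{lem:sieve}, both
$N_\cA(\ff;x^{\eps/2})$ and $M(\ff;x^{\eps/2})$ are $O_{d,\eps}(x^\eps)$. For
bounded $x$, only finitely many tuples occur.
\end{proof}

\section{The random set $\cB$}

\begin{proof}[Proof of Theorem~\ref{thm:LIL}]
Take $t$ as in \eqref{eq:tBF} and $\lambda(x)=(\log x)^{1/3}$. Then
$\log L(x)\asymp(\log x)(\log\log x)^{-1/12}$, and we let $P_n$ be given by
Theorem~\ref{thm:general}. There are countably many tuples, so we may fix one
and write $M=M(\ff;x)$.

Let $\xi_m$ be the indicator of $m\in\cB$, and put
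\[
s_n:=P_{f_k(n)},\qquad Z_n:=\prod_{j<k}\xi_{f_j(n)}.
\]
All sums below run over $n_0<n\le x$, where $n_0$ is a large constant. By
\eqref{eq:P}, $\sum s_n\E Z_n=M+O(x^{1/4})$, and therefore
\[
N_\cB(\ff;x)-M=\sum(\xi_{f_k(n)}-s_n)Z_n+\sum s_n(Z_n-\E Z_n)+O(x^{1/4}).
\]

We use Stout's theorem \cite{Stout} in the following form. If a martingale has
uniformly bounded increments, and the sum $v$ of their conditional variances
tends to infinity almost surely, then the martingale divided by
$\sqrt{2v\log\log v}$ has upper limit $1$ almost surely.

Each $Z_n$ shares a factor with fewer than $k^2$ others. The second sum thus
splits into $k^2$ sums of independent bounded variables with mean zero. Their
variances total at most $\sum s_n^2\,\E Z_n=o(M)$, since $s_n\to0$. Each of
these sums converges almost surely if its variance is bounded, and is covered
by Stout's theorem otherwise. Hence the second sum is almost surely
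$o(\sqrt{M\log\log x})$. In particular, $\sum s_nZ_n\sim M$.

The first sum is a martingale with respect to the $\sigma$-algebras generated
by $\{\xi_m:m<f_k(n+1)\}$. Its increments are bounded by $1$, and their
conditional variances add up to $\sum s_n(1-s_n)Z_n\sim M$. As
$\log\log M\sim\log\log x$, Stout's theorem applied to this martingale and to
its negative completes the proof.
\end{proof}

\section{The random sets $\cM_1$ and $\cM_2$}

Buchstab's function $\omega$ is the continuous function with $u\omega(u)=1$
for $1\le u\le2$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$. It is bounded and
Lipschitz, and for $s>0$ one has (see \cite[Chapter III.6]{Ten})
\[
1+\int_1^\infty\omega(u)e^{-su}\,du=e^{E_1(s)},\qquad
E_1(s):=\int_s^\infty\frac{e^{-v}}v\,dv .
\]
Much sharper forms of the next lemma are known; we include a short proof of
what is needed.

\begin{lemma}\label{lem:Buchstab}
There are arbitrarily large $u$ with $|\omega(u)-e^{-\gamma}|\ge u^{-1.1u}$.
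\end{lemma}

\begin{proof}
Suppose not. Then $F(s):=\int_1^\infty(\omega(u)-e^{-\gamma})e^{-su}\,du$ is
entire, and $|F(-v+\pi i)|\le\exp\{O(e^{v/1.1})\}$ for $v\ge1$. By analytic
continuation, $F(s)=e^{E_1(s)}-1-e^{-\gamma-s}/s$ in the upper half-plane,
where $E_1(s)\sim e^{-s}/s$ as $|s|\to\infty$. This gives
$\log|F(-v+\pi i)|\sim e^v/v$ as $v\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Put $Z:=(\log x\log\log x)^{1/3}$, so that $\log t(x)=Z^2$. Then
$u:=\log x/\log t(x)$ satisfies $u\log u\sim Z/3$. By
Lemma~\ref{lem:Buchstab}, there are arbitrarily large $x$ with
\begin{equation}\label{eq:osc}
|e^\gamma\omega(u)-1|\ge e^{-0.4Z}.
\end{equation}
For such $x$, let $y:=xe^{-Z/2}$ and $T:=|\cM_r\cap(x,x+y]|$.

Let $\Phi(v,z)$ count the positive integers up to $v$ with no prime factor
$\le z$. De Bruijn's theorem \cite{dB}, combined with the Vinogradov--Korobov
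form of the prime number theorem (see \cite[\S1]{Fan}), states that
\[
\Phi(v,z)=e^\gamma\Theta_z\int_z^v\omega\Big(\frac{\log s}{\log z}\Big)ds
+O\big(v\,e^{-(\log z)^{0.59}}\big)\qquad(v\ge z\ge2).
\]
The number of $n\in(x,x+y]$ with $G_n\ne0$ lies between the values of
$\Phi(x+y,z)-\Phi(x,z)$ at $z=t(x+y)$ and $z=t(x)$. For either $z$ and all
$s\in[x,x+y]$,
\[
\Theta_{t(s)}=\{1+O(e^{-Z/2})\}\Theta_z,\qquad
\frac{\log s}{\log z}=u+O(e^{-Z/2}).
\]
Moreover, $\PR(n\in\cM_2)=\{1+O(e^{-c\sqrt{\log n}})\}G_n$ by the prime number
theorem. For both models it follows that
\begin{equation}\label{eq:mean}
\E\,T-\big(M(X;x+y)-M(X;x)\big)
=\big\{e^\gamma\omega(u)-1+O(e^{-Z/2})\big\}\frac y{\log x}.
\end{equation}

For $\cM_1$ the variance of $T$ is $O(y)$. For $\cM_2$, compare
$\PR(n,n'\in\cM_2)$ with $\PR(n\in\cM_2)\PR(n'\in\cM_2)$ when $n\ne n'$. A
prime $p>t(x)$ whose random residue is applied to both integers contributes a
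factor $1+O(p^{-2})$, or $1+O(p^{-1})$ if $p\mid n-n'$. The two quantities
thus agree up to a factor $1+O(\log x/t(x))$. In both models, then, $T$ has
variance $O(y^2e^{-Z^2/2})$, and Chebyshev's inequality gives
$\PR(|T-\E\,T|>ye^{-Z})\to0$.

By the Borel--Cantelli lemma, along a sufficiently sparse sequence of $x$
satisfying \eqref{eq:osc}, we almost surely have $|T-\E\,T|\le ye^{-Z}$ from
some point on. By \eqref{eq:osc} and \eqref{eq:mean}, the error
$|N_{\cM_r}-M|$ is then $\gg xe^{-0.9Z}/\log x$ at one of the points $x$ and
$x+y$. The theorem follows.
\end{proof}

\section{Remarks on polynomials of larger height}

Theorem~\ref{thm:main} settles the size of the error for fixed tuples, but we
do not know the true limit of uniformity in Theorem~\ref{thm:uniform}. Our
argument needs the relative error in the sieve to be smaller than a large
negative power of the height, and this fails a little beyond height
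$\exp\{\sqrt{\log x}\}$. Whether all heights $x^{o(1)}$ can be reached is left
open. A power saving for heights up to a fixed power of $x$ would have a
strong consequence for the integers themselves.

\begin{proposition}
Let $0<\delta<1$. Suppose that $A\subseteq\N$ satisfies
$N_A(\ff;x)\sim M(\ff;x)$ for every tuple, and that
$N_A(f;x)=M(f;x)+O(x^{1-\delta})$ uniformly for admissible linear $f$ of
height at most $x^\delta$. Then for every tuple $(X+h_1,\dots,X+h_k)$ there
are infinitely many $n$ such that each $n+h_j$ has at most $3/\delta$ prime
factors.
\end{proposition}

\begin{proof}
Let $p\le x^{\delta/3}$. Taking $f=pX+a$ shows that each nonzero class modulo
$p$ contains $\Li(x)/(p-1)+O(x^{1-\delta})$ elements of $A\cap[1,x]$.
Comparing with $f=X$, we find that $O(px^{1-\delta})$ elements are divisible
by $p$. Hence all but $O(x^{1-\delta/3})$ elements of $A\cap[1,x]$ have no
prime factor $\le x^{\delta/3}$, and so have at most $3/\delta$ prime factors.
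On the other hand, $\gg x/(\log x)^k$ integers $n$ have every $n+h_j$ in
$A\cap[1,x]$.
\end{proof}

To our knowledge, no such bound independent of $k$ has been proved. Sieve
methods give a number of prime factors of order $\log k$ per entry on average;
see \cite{Franze}.

\end{document}
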